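\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,slashed}
\usepackage{enumitem}
\setenumerate[0]{label=\arabic*)}
\setlist{nosep,leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\bS}{\mathtt{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
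\renewcommand{\Re}{\mathop{\textnormal{Re}}}
\renewcommand{\Im}{\mathop{\textnormal{Im}}}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Wick rotation of indefinite Kasparov modules:\\ homotopy classification and sharp hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We strengthen the theorem of van den Dungen and Rennie which identifies indefinite Kasparov modules with certain pairs of Kasparov modules. We show that Wick rotation induces an isomorphism from the homotopy classes of indefinite Kasparov modules onto $KK(A,B)\oplus KK(A,B)$, so that every pair of classes occurs. We also extend the bijection itself. The anti-commutation axiom is replaced by a local elliptic estimate and the existence of a mollifier, which we prove equivalent to a stable form of essential self-adjointness. Two Kasparov modules with the same domain, whose squares differ by a form of order $|\D|\,\omega(|\D|)$, always come from an indefinite module if and only if $\int^\infty dr/(r\omega(r))=\infty$. The examples include Dirac operators on pseudo-Riemannian manifolds without bounded geometry.
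\end{abstract}

\parindent=0pt
\setlength{\parskip}{3pt plus 3pt minus 1pt}

\section{Introduction}

An unbounded Kasparov module \cite{BJ83} is an abstract self-adjoint elliptic operator, and it determines a class in $KK$-theory \cite{Kas80}. The Dirac operator of an indefinite metric is neither self-adjoint nor elliptic. To treat such operators, van den Dungen and Rennie \cite{DR16} introduced \emph{indefinite Kasparov modules} $(\A,E_B,\D)$ and their \emph{Wick rotations}
\[
\D_\pm:=\Re\D\pm\Im\D .
\]
Their main theorem \cite[Theorem 3.11]{DR16} states that $\D\mapsto(\D_+,\D_-)$ is a bijection onto a certain class of pairs of unbounded Kasparov modules, compatible with unitary equivalence. On both sides of this bijection, $\Re\D$ and $\Im\D$ are assumed to be regular and self-adjoint, to satisfy a domain condition, and to have an anti-commutator which is bounded relative to $\Re\D$. Using a theorem of Lesch and Mesland \cite{LM19}, van den Dungen \cite[Theorem 4.4]{D18} extended the bijection to anti-commutators which are bounded relative to $\Re\D$ and $\Im\D$ together.

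These results do not say which pairs of $KK$-classes occur, how much of $\D$ the two classes remember, or which of the hypotheses are needed. We address these questions with three results.

First, we compute the bijection on homotopy classes. For any countably generated dense $*$-subalgebra $\A\subset A$, Wick rotation induces an isomorphism
\[
\{\text{indefinite Kasparov modules}\}/\text{homotopy}\;\xrightarrow{\ \simeq\ }\;KK(A,B)\oplus KK(A,B)
\]
(Theorem \ref{thm:KK}). At this level the correspondence therefore reaches all pairs, with no compatibility condition between the two members. This holds for the original definition of \cite{DR16}, for that of \cite{D18}, and for the wider one given here. In the odd case the group is $KK(A,B)$ (Theorem \ref{thm:odd}). The proofs reduce these statements to the classification of ordinary unbounded Kasparov modules by van den Dungen and Mesland \cite{DM20} (see also Kaad \cite{Kaa20}).

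Second, we prove the bijection for a larger class of modules (Theorem \ref{thm:bij}). The assumptions on $\Re\D$ and $\Im\D$ are replaced by a local elliptic estimate and by the existence of a \emph{mollifier}, that is, a smoothing approximate identity whose commutators with $\D$ are uniformly bounded. Such approximate identities go back to Friedrichs \cite{Fri44}, and Lesch and Mesland constructed one for weakly commuting operators in \cite[Appendix A]{D18}. We show that a mollifier exists \emph{if and only if} all symmetric combinations of $\D$, $\D^*$ and $1$ with operator coefficients are essentially self-adjoint (Theorem \ref{thm:moll}). The regularity of $\D$, which is an axiom in \cite{DR16} and is left aside in \cite{D18}, becomes automatic.

Third, we find the exact range in which the hypotheses on a pair $(\D_1,\D_2)$ reduce to a single estimate. Suppose that $\D_1$ and $\D_2$ have the same domain and that, as quadratic forms,
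\[
\pm(\D_1^2-\D_2^2)\le C\,\Lambda\,\omega(\Lambda),\qquad \Lambda=(1+\D_1^2)^{1/2},
\]
for a weight $\omega$ as in Definition \ref{defn:weight}. The earlier definitions fall under the case $\omega=1$. If
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dr}{r\,\omega(r)}=\infty ,
\end{equation}
then the two Kasparov modules come from an indefinite module, without any assumption on $\D_1\pm\D_2$. In this range a mollifier is also necessary for the self-adjointness of the Wick rotations (Theorem \ref{thm:sharp}). For every weight violating the Osgood condition \eqref{eq:osgood} we give a counterexample. Thus a factor $\log\Lambda$ is allowed, and a factor $(\log\Lambda)^{1+\varepsilon}$ is not.

One might hope to delete the anti-commutation axiom of \cite{DR16} without any replacement. This is impossible: the remaining axioms do not make $\D_-$ essentially self-adjoint, even when the anti-commutator vanishes as a form.

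The article is organised as follows. Section \ref{sec:prelim} contains the operator theory. In Section \ref{sec:modules} we define indefinite modules and pairs, prove the bijection, and classify the even and the odd modules up to homotopy. Section \ref{sec:examples} treats pseudo-Riemannian spin manifolds and the two counterexamples.

\section{Preliminaries on unbounded operators on Hilbert modules}
\label{sec:prelim}

Throughout, $A$ and $B$ are separable $\Z_2$-graded $C^*$-algebras, and $E$ is a countably generated graded Hilbert $B$-module. Inner products are linear in the second variable, and $|x|^2:=(x|x)\in B$. We write $\End_B(E)$ for the endomorphisms (adjointable operators) and $\End^0_B(E)$ for the compact ones, and refer to \cite{Lan95} for regular operators. The letter $C$ denotes a constant which may change from line to line. We often use that, by the closed graph theorem, an everywhere defined operator with densely defined adjoint is an endomorphism.

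By a \emph{couple on $W$} we mean two symmetric operators $\D_1,\D_2$ on a dense submodule $W\subset E$ which is complete for the inner product
\[
(x|y)_W:=(x|y)+(\D_1x|\D_1y)+(\D_2x|\D_2y).
\]
We let $S$ and $T$ be the closures of $\frac12(\D_1+\D_2)$ and $\frac12(\D_1-\D_2)$, and we define
\begin{equation}\label{eq:V}
V(x,y):=(\D_1x|\D_1y)-(\D_2x|\D_2y)=2(Sx|Ty)+2(Tx|Sy),\qquad x,y\in W.
\end{equation}
The \emph{reverse Wick rotation} of the couple is the closure of $(S+iT)|_W$.

Two self-adjoint operators give a couple on the intersection of their domains, provided that this is dense. A closed operator $\D$ for which $W=\Dom\D\cap\Dom\D^*$ is dense gives the couple $(\D_+,\D_-)$ on $W$, where $\Re\D=\frac12(\D+\D^*)$ and $\Im\D=-\frac i2(\D-\D^*)$. Here $W$ is complete because $|\D_+x|^2+|\D_-x|^2=|\D x|^2+|\D^*x|^2$.

\subsection{Mollifiers}

\begin{defn}
A \emph{mollifier} for a couple on $W$ is a sequence of self-adjoint $u_n\in\End_B(E)$ such that $u_nE\subset W$, $u_nx\to x$ for all $x\in E$, and $\sup_n\|[\D_j,u_n]\|<\infty$ for $j=1,2$.
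\end{defn}

The operators $\D_ju_n$ are endomorphisms, and $[\D_j,u_n]$ extends to $\D_ju_n-(\D_ju_n)^*$. We have
\begin{equation}\label{eq:weak}
(x|[\D_j,u_n]y)\to0\qquad\text{for all }x,y\in E,
\end{equation}
by symmetry for $x,y\in W$ and by the uniform bound in general. If the $\D_j$ are odd, then the even parts of the $u_n$ again form a mollifier.

The proof of the second implication below is modelled on Voiculescu's duality argument for quasicentral approximate units \cite{Voi90}.

\begin{thm}\label{thm:moll}
For a couple $(\D_1,\D_2)$ on $W$, the following are equivalent:
\begin{enumerate}
\item the couple has a mollifier;
\item for every representation $\rho$ of $B$ on a Hilbert space $K$, all self-adjoint $b_1,b_2\in\rho(B)'$, and every self-adjoint operator $c$ affiliated with $\rho(B)'$, the operator
\[
Z:=\D_1\otimes b_1+\D_2\otimes b_2+1\otimes c
\]
is essentially self-adjoint on the algebraic tensor product $W\odot\Dom c\subset E\otimes_\rho K$.
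\end{enumerate}
\end{thm}

\begin{proof}
1)$\Rightarrow$2). Put $v_n:=u_n\otimes1$ and $G_n:=\sum_j\D_ju_n\otimes b_j$, and let $\xi\in\Dom Z^*$. For $\eta\in W\odot\Dom c$ we have
\[
\la(1\otimes c)\eta,v_n\xi\ra=\la Zv_n\eta-G_n\eta,\xi\ra=\la\eta,v_nZ^*\xi-G_n^*\xi\ra .
\]
These $\eta$ form a core for the self-adjoint operator $1\otimes c$. Hence $v_n\xi$ lies in its domain, and $(1\otimes c)v_n\xi=v_nZ^*\xi-G_n^*\xi$. The number $\la\xi,(1\otimes c)v_n\xi\ra$ is real, since $v_n$ commutes with the spectral projections of $1\otimes c$. By \eqref{eq:weak}, $G_n-G_n^*\to0$ weakly. Therefore $\la\xi,Z^*\xi\ra$ is real, and $Z^*$ is symmetric.

2)$\Rightarrow$1). Let $\mK:=\End^0_B(E)$, and let $\mK_0$ be the dense $*$-subalgebra spanned by the operators $x\mapsto v(w|x)$ with $v,w\in W$. For $k\in\mK_0$, both $\D_jk$ and $k\D_j:=(\D_jk^*)^*$ are compact. Fix a strictly positive $h\in\mK$, and consider the real vector space
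\[
\mathcal M:=\big\{\big(i[\D_1,u],\,i[\D_2,u],\,uh\big):u=u^*\in\mK_0\big\}\subset\mK^3 .
\]
Suppose first that $(0,0,h)$ is the limit of the elements of $\mathcal M$ given by a sequence $u_n$. Choose a real $f\in C_c^\infty(\R)$ with $f(0)=0$ and $f(1)=1$. Then $f(u_n)E\subset u_nE\subset W$. Duhamel's formula gives $\|[\D_j,e^{isu_n}]\|\le|s|\,\|[\D_j,u_n]\|$, so $\|[\D_j,f(u_n)]\|\to0$ by Fourier inversion. Moreover $\|(f(u_n)-1)h\|\le\|f'\|_\infty\|(u_n-1)h\|\to0$. Since $f$ is bounded and $hE$ is dense, $f(u_n)$ is a mollifier.

Suppose now that $(0,0,h)\notin\overline{\mathcal M}$. We show that 2) fails. By the Hahn--Banach theorem there are hermitian $\varphi_1,\varphi_2\in\mK^*$ and $\psi\in\mK^*$ with $\Re\psi(h)=1$ and $\sum_j\varphi_j(i[\D_j,u])=\Re\psi(uh)$ for self-adjoint $u\in\mK_0$. With the hermitian functional $\varphi_0(k):=\frac12\big(\psi(kh)+\overline{\psi(k^*h)}\big)$, this gives
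\begin{equation}\label{eq:HB}
\varphi_1([\D_1,k])+\varphi_2([\D_2,k])+i\varphi_0(k)=0\qquad\text{for all }k\in\mK_0 .
\end{equation}
Let $(H,\xi)$ be the GNS representation of $|\varphi_0|+|\varphi_1|+|\varphi_2|$. There are self-adjoint $b_0,b_1,b_2$ in the commutant of $\mK$ with $\varphi_j(k)=\la\xi,b_jk\xi\ra$. Evaluating $\varphi_0$ on an approximate unit shows that $\la\xi,b_0\xi\ra=1$. On the dense subspace $\mK_0\xi$ we set
\[
c_0\,k\xi:=\tfrac i2b_0k\xi-b_1(k\D_1)\xi-b_2(k\D_2)\xi .
\]
The difference $\la l\xi,c_0k\xi\ra-\la c_0l\xi,k\xi\ra$ is the left-hand side of \eqref{eq:HB} evaluated at $l^*k$. Hence $c_0$ is well-defined and symmetric. It commutes with $\mK_0$, so the Cayley transform $v$ of its closure is a partial isometry commuting with $\mK$. The unitary $\big(\begin{smallmatrix}v&1-vv^*\\1-v^*v&v^*\end{smallmatrix}\big)$ defines a self-adjoint extension $c$ of $c_0\oplus(-c_0)$ which commutes with $\mK$. We regard $\xi$ as a vector in $H\oplus0$ and extend the $b_j$ by zero.

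By Rieffel's equivalence \cite{Rie74}, the non-degenerate representation $H\oplus H$ of $\mK$ has the form $E\otimes_\rho K$, with commutant $1\otimes\rho(B)'\simeq\rho(B)'$. Thus $b_1,b_2,c$ define an operator $Z$ as in 2). For $k\in\mK_0$ and $\zeta\in E\odot\Dom c$,
\[
\la Zk^*\zeta,\xi\ra=\big\la\zeta,\,b_1(k\D_1)\xi+b_2(k\D_2)\xi+c\,k\xi\big\ra=\la k^*\zeta,\tfrac i2b_0\xi\ra .
\]
The span of $\mK_0E$ is dense in $W$ for $\|\cdot\|_W$, because the closed span of $(W|E)$ contains $(W|W)_W$. So $\xi\in\Dom Z^*$ and $\la\xi,Z^*\xi\ra=\frac i2$. Thus $Z$ is not essentially self-adjoint.
\end{proof}

\begin{coro}\label{coro:reg}
Suppose that a couple on $W$ has a mollifier. Let $Z$ be a finite matrix of complex linear combinations of $\D_1$ and $\D_2$, and let $Z^\dagger$ be its formal adjoint, both defined on sums of copies of $W$. Then $\overline Z$ is regular and $Z^*=\overline{Z^\dagger}$. In particular:
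\begin{enumerate}
\item $\overline{\D_1}$, $\overline{\D_2}$, $S$ and $T$ are regular and self-adjoint;
\item $W=\Dom\overline{\D_1}\cap\Dom\overline{\D_2}=\Dom S\cap\Dom T$;
\item the inclusion $\iota\colon W\to E$ and the maps $\D_j\colon W\to E$ are adjointable.
\end{enumerate}
\end{coro}

\begin{proof}
The operator $\big(\begin{smallmatrix}0&Z^\dagger\\Z&0\end{smallmatrix}\big)$ equals $\D_1\otimes m_1+\D_2\otimes m_2$ for hermitian matrices $m_j$. By Theorem \ref{thm:moll}, its localisation in every representation of $B$ is essentially self-adjoint. By the local-global principle (\cite{Pie06}, \cite[Theorem 4.2]{KL12}), its closure is then regular and self-adjoint. This proves the first claim and 1).

The column $Z=\binom{\D_1}{\D_2}$ is closed on $W$ and equals $(Z^\dagger)^*$, whose domain contains $\Dom\overline{\D_1}\cap\Dom\overline{\D_2}$. The same argument applies to $\binom ST$, which gives 2). Finally, $W$ is isomorphic to the graph of the regular operator $Z$. This graph is complemented in $E^3$, which gives 3).
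\end{proof}

\subsection{Operators with almost the same square}

\begin{defn}\label{defn:weight}
A \emph{weight} is a non-decreasing function $\omega\colon[1,\infty)\to(0,\infty)$ such that $\omega(r)/\sqrt r$ is non-increasing. Put $g(r):=\sqrt{r\omega(r)}$. A couple on $W$ is \emph{$\omega$-bounded} if there is a regular self-adjoint operator $\Lambda\ge1$ with domain $W$ such that
\[
\pm V(x,x)\le C\,|g(\Lambda)x|^2\qquad\text{for all }x\in W .
\]
\end{defn}

We write $\lambda_k:=2^k$ and $\omega_k:=\omega(2^k)$ for $k\ge0$. Condition \eqref{eq:osgood} is equivalent to $\sum_k1/\omega_k=\infty$. The next lemma shows that the choice of $\Lambda$ is immaterial.

\begin{lem}\label{lem:interp}
If $\Lambda,\Lambda'\ge1$ are regular and self-adjoint with domain $W$, then $|g(\Lambda)x|^2\le C|g(\Lambda')x|^2$ for $x\in W$.
\end{lem}

\begin{proof}
Since $\Lambda\Lambda'^{-1}$ is an endomorphism, $\Lambda'^{-2}\le c\Lambda^{-2}$ for some $c\ge1$. Hence $(1+\lambda^2\Lambda^{-2})^{-1}\le c(1+\lambda^2\Lambda'^{-2})^{-1}$ for all $\lambda>0$. It therefore suffices to show that
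\[
\sum_{k\ge0}\lambda_k\omega_k\,(1+\lambda_k^2r^{-2})^{-1}
\]
is bounded above and below by positive multiples of $r\omega(r)$ for $r\ge1$. (After division by $r^2$ the series converges uniformly, so it can be used as a form on $W$.) The terms with $\lambda_k\le r$ are at most $\lambda_k\omega(r)$, and the others are at most $r\omega(r)(r/\lambda_k)^{1/2}$. The term with $\lambda_k\le r<2\lambda_k$ gives the lower bound.
\end{proof}

\begin{thm}\label{thm:osgood}
Let $(\D_1,\D_2)$ be an $\omega$-bounded couple on $W$. Then $\D_1$ and $\D_2$ are closed on $W$. If $\omega$ satisfies \eqref{eq:osgood}, then they are both regular and self-adjoint if and only if the couple has a mollifier.
\end{thm}

\begin{proof}
The norms $\|\Lambda x\|$ and $\|x\|_W$ are equivalent by the closed graph theorem, and $g(r)=o(r)$. Thus $\|V(x,x)\|\le\frac12\|x\|_W^2+C\|x\|^2$. Since
\[
(x|x)_W=|x|^2+2|\D_1x|^2-V(x,x)=|x|^2+2|\D_2x|^2+V(x,x),
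\]
each graph norm is equivalent to $\|\cdot\|_W$, so the $\D_j$ are closed. If there is a mollifier, they are regular and self-adjoint by Corollary \ref{coro:reg}.

Conversely, let the $\D_j$ be regular and self-adjoint. Put $\Lambda_j:=(1+\D_j^2)^{1/2}$ and $R_j(\lambda):=(\lambda^2+\Lambda_j^2)^{-1}$. The definition of $V$ gives
\begin{equation}\label{eq:res}
\big(z\,\big|\,(R_2(\lambda)-R_1(\lambda))y\big)=V\big(R_2(\lambda)z,R_1(\lambda)y\big),\qquad y,z\in E .
\end{equation}
Given $n$, use \eqref{eq:osgood} to choose $m$ with $\tau:=\sum_{k=n}^m1/\omega_k\ge1$, and define
\[
u_n^{(j)}:=\frac1\tau\sum_{k=n}^m\frac1{\omega_k}\,\lambda_k^2R_j(\lambda_k).
\]
These are convex combinations of the operators $\lambda_k^2R_j(\lambda_k)$ with $k\ge n$. So they are self-adjoint, map $E$ into $W$, converge strongly to $1$, and commute with $\D_j$. We show that $u_n^{(1)}$ is a mollifier. For $x\in W$ and $y\in E$, \eqref{eq:res} gives
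\[
\big(\D_2x\,\big|\,(u_n^{(2)}-u_n^{(1)})y\big)=\frac1\tau\sum_{k=n}^mV(x_k,y_k),
\]
where
\[
x_k:=(\lambda_k/\omega_k)^{1/2}R_2(\lambda_k)\D_2x,\qquad y_k:=(\lambda_k^3/\omega_k)^{1/2}R_1(\lambda_k)y .
\]
With $s=r/\lambda_k$ we have $\omega(r)/\omega_k\le\max(1,\sqrt s)$, and therefore
\[
\frac{\lambda_k}{\omega_k}\frac{r^2g(r)^2}{(\lambda_k^2+r^2)^2}\le\frac{s^3\max(1,\sqrt s)}{(1+s^2)^2},\qquad
\frac{\lambda_k^3}{\omega_k}\frac{g(r)^2}{(\lambda_k^2+r^2)^2}\le\frac{s\max(1,\sqrt s)}{(1+s^2)^2}.
\]
The sums of the right-hand sides over $k$ are bounded uniformly in $r$. By the functional calculus of $\Lambda_2$ and $\Lambda_1$, and by Lemma \ref{lem:interp},
\[
\sum_k|g(\Lambda_1)x_k|^2\le C|x|^2,\qquad\sum_k|g(\Lambda_1)y_k|^2\le C|y|^2 .
\]
For a suitable multiple $G$ of the form $(g(\Lambda_1)\,\cdot\,|\,g(\Lambda_1)\,\cdot\,)$ we have $0\le G\pm V\le2G$. The Cauchy--Schwarz inequality for the two semi-inner products $G\pm V$, summed over $k$, now yields
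\[
\big\|\big(\D_2x\,\big|\,(u_n^{(2)}-u_n^{(1)})y\big)\big\|\le C\|x\|\,\|y\| ,
\]
with $C$ independent of $n$. Hence $[\D_2,u_n^{(1)}]=[\D_2,u_n^{(1)}-u_n^{(2)}]$ has norm at most $2C$.
\end{proof}

\begin{remark}\label{rem:wust}
W\"ust's theorem \cite{Wus71} states that, on a Hilbert space, $X+Y$ is essentially self-adjoint whenever $X$ is self-adjoint, $Y$ is symmetric on $\Dom X$, and $\|Yx\|\le\|Xx\|+C\|x\|$. For $B=\C$ and $\omega=1$ it already gives the self-adjointness of $S$ and $T$ from that of the $\D_j$. The divergence of $\sum_k1/\omega_k$ is a condition of Carleman type; related criteria for a single symmetric operator are due to J{\o}rgensen \cite{Jor76}.
\end{remark}

\subsection{Almost and weakly anti-commuting operators}

We now express the hypotheses of \cite{DR16,D18} in terms of $V$ alone. For regular self-adjoint $S$ and $T$, let $\mF(S,T):=\Dom ST\cap\Dom TS$. The operators are \emph{weakly anti-commuting} \cite[Definition 2.1]{LM19} if
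\begin{equation}\label{eq:LM}
|\{S,T\}x|^2\le C\big(|x|^2+|Sx|^2+|Tx|^2\big)\qquad\text{for }x\in\mF(S,T),
\end{equation}
and $T$ has a core $\E$ with $(S-i\mu)^{-1}\E\subset\mF(S,T)$ for all real $\mu$ with $|\mu|$ large. They are \emph{almost anti-commuting} \cite[Definition 2.8]{DR16} if, for all real $\mu\ne0$, this inclusion holds and $\{S,T\}(S-i\mu)^{-1}$ extends from $\E$ to an endomorphism.

We use two results of Lesch and Mesland. Almost anti-commuting operators are weakly anti-commuting, and satisfy \eqref{eq:LM} without the term $|Tx|^2$ \cite[Proposition 2.3]{LM19}. For weakly anti-commuting operators, $S\pm T$ are regular and self-adjoint on $\Dom S\cap\Dom T$, and $\mF(S,T)$ is dense in this domain for the joint graph norm \cite[Theorem 2.6]{LM19}.

\begin{defn}
Two regular self-adjoint operators $\D_1,\D_2$ form a \emph{first-order} couple if they have the same domain $W$ and $V(x,y)=(Vx|y)$ for an operator $V\colon W\to E$ with $|Vx|^2\le C(x|x)_W$. A first-order couple is \emph{restricted} if even $|Vx|^2\le C(|x|^2+|Sx|^2)$.
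\end{defn}

\begin{prop}\label{prop:first}
Let $\D_1,\D_2$ be regular and self-adjoint, with $W=\Dom\D_1\cap\Dom\D_2$ a core for both. They form a first-order (respectively restricted) couple if and only if $S$ and $T$ are regular, self-adjoint and weakly (respectively almost) anti-commuting. Such a couple is $1$-bounded and has a mollifier.
\end{prop}

\begin{proof}
If $S$ and $T$ weakly anti-commute, then $S\pm T$ are self-adjoint extensions of $\D_1|_W$ and $\D_2|_W$, hence equal to $\D_1$ and $\D_2$. On $\mF(S,T)$ the form $V$ is given by $2\{S,T\}$, and the required estimates extend to $W$ by continuity.

Conversely, consider a first-order couple, with $\Lambda_j$ and $R_j$ as above. For $e:=(1+\varepsilon\Lambda_1)^{-1}$, the self-adjoint endomorphism $eVe$ satisfies $(eVe)^2\le C\Lambda_1^2e^2$. Taking square roots gives $\pm eVe\le C\Lambda_1e$. Letting $\varepsilon\to0$ shows that the couple is $1$-bounded. By Theorem \ref{thm:osgood} it has a mollifier, so $S$ and $T$ are regular and self-adjoint with $\Dom S\cap\Dom T=W$. By \eqref{eq:V} we have $\{S,T\}=\frac12V$ on $\mF(S,T)$, which gives \eqref{eq:LM}.

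Next we show that $(S-i\mu)^{-1}W\subset W$ for large $|\mu|$. The identity $V(x,y)=(Vx|y)$ implies that $\Dom\D_1^2=\Dom\D_2^2=:W_2$. Equip $W$ with the inner product $(x|y)_1:=(\Lambda_1x|\Lambda_1y)$. The maps $\D_2,V\colon W\to E$ are adjointable, so for $x,y\in W_2$ we have
\[
(\D_2x|y)_1-(x|\D_2y)_1=(\D_2x|Vy)-(Vx|\D_2y)=(x|Ky)_1
\]
for a skew-adjoint $K\in\End_B(W)$. Thus $(\D_1,\D_2+\frac12K)$ is a couple on $W_2$ in the Hilbert module $W$. It has the mollifier $n^2R_1(n)$. Indeed, writing $R_j=R_j(n)$, \eqref{eq:res} gives
\[
[\D_2,n^2R_1]=n^2R_2VR_1\D_2-(\D_2R_2)V(n^2R_1),
\]
and this is uniformly bounded on $W$, because $\|R_j\|_{E\to W}\le C/n$, $\|\D_2R_2\|_{E\to W}\le C$ and $\|n^2R_1\|_{W\to W}\le1$. By Corollary \ref{coro:reg}, the closure $S'$ of $(S+\frac14K)|_{W_2}$ in $W$ is regular and self-adjoint. For $|\mu|>\|K\|$, the restriction $S'-\frac14K-i\mu$ of $S-i\mu$ therefore has range $W$, as claimed.

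Let $x\in W$, $z=i\mu$ with $|\mu|>\|K\|$, and $y:=(S-z)^{-1}x$. Then $y$ and $Sy$ lie in $W$, and \eqref{eq:V} gives $(Ty|Sw)=(\frac12Vy-TSy|w)$ for all $w\in W$. Hence $Ty\in\Dom S$, so $y\in\mF(S,T)$. Thus $S$ and $T$ weakly anti-commute, with $\E=W$.

In the restricted case, $V$ extends to $\Dom S$ and $V(S-z)^{-1}$ is an endomorphism for all $z\in\C\setminus\R$. The last calculation gives $(S+z)Ty=\frac12Vy-Tx$. So the holomorphic function
\[
z\mapsto\Big((S-z)^{-1}x,\ (S+z)^{-1}\big(\tfrac12V(S-z)^{-1}x-Tx\big)\Big)\in E\oplus E
\]
takes values in the closed graph of $T$ for large imaginary $z$, and hence for all $z\in\C\setminus\R$. It follows that $(S-z)^{-1}W\subset\mF(S,T)$ and $\{S,T\}(S-z)^{-1}=\frac12V(S-z)^{-1}$ on $W$ for all such $z$.
\end{proof}

\section{Indefinite Kasparov modules}
\label{sec:modules}

Let $\pi\colon A\to\End_B(E)$ be a graded $*$-homomorphism and $\A\subset A$ a dense graded $*$-subalgebra. An unbounded Kasparov module $(\A,E_B,X)$ is given by an odd regular self-adjoint operator $X$ such that, for all $a\in\A$, the operator $\pi(a)$ preserves $\Dom X$, its graded commutator with $X$ is bounded, and $\pi(a)(X\pm i)^{-1}$ is compact.

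\begin{defn}\label{defn:indef}
Let $\D$ be a closed, densely defined, odd operator for which $W:=\Dom\D\cap\Dom\D^*$ is a core. We call $(\A,E_B,\D)$ an \emph{indefinite Kasparov module} if
\begin{enumerate}
\item the couple $(\D_+,\D_-)$ on $W$ has a mollifier;
\item for $a\in\A$, the operator $\pi(a)$ preserves $W$ and has bounded graded commutators with $\D$ and $\D^*$ on $W$;
\item for $a\in A$, the map $\pi(a)\circ\iota\colon W\to E$ is compact;
\item for $a\in\A$ and either sign, $\|\pi(a)x\|_W\le C_a(\|x\|+\|\D_\pm x\|)$ for all $x\in W$.
\end{enumerate}
\end{defn}

Condition 4) is a local elliptic estimate. It is a consequence of the equality $\Dom\overline{\D_+}=\Dom\overline{\D_-}=W$, which holds for the modules of \cite{DR16,D18}.

\subsection{Pairs of Kasparov modules}

\begin{defn}\label{defn:pair}
Two unbounded Kasparov modules $(\A,E_B,\D_1)$ and $(\A,E_B,\D_2)$ form a \emph{pair} if $W:=\Dom\D_1\cap\Dom\D_2$ is dense, the couple $(\D_1,\D_2)$ on $W$ has a mollifier, and $\pi(\A)\Dom\D_j\subset W$ for $j=1,2$.
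\end{defn}

\begin{prop}[Wick rotation]\label{prop:wick}
If $(\A,E_B,\D)$ is an indefinite Kasparov module, then the closures $\D_1,\D_2$ of $\D_+,\D_-$ form a pair, whose reverse Wick rotation is $\D$.
\end{prop}

\begin{proof}
By Corollary \ref{coro:reg}, the $\D_j$ are regular and self-adjoint with $\Dom\D_1\cap\Dom\D_2=W$. Since $W$ is a core for $\D$, their reverse Wick rotation is $\D$. Let $a,b\in\A$. By 4), $\pi(b)$ maps $\Dom\D_j$ into $W$. By 2), its graded commutator with $\D_j$ is bounded on the core $W$, and hence on $\Dom\D_j$. The operator $G:=\pi(b)(\D_j\pm i)^{-1}$ is adjointable as a map $E\to W$, because $G$, $\D_1G$ and $\D_2G$ are endomorphisms of $E$. So $\pi(ab)(\D_j\pm i)^{-1}=(\pi(a)\circ\iota)\,G$ is compact by 3). The products $ab$ are dense in $A$, which completes the proof.
\end{proof}

\begin{prop}[reverse Wick rotation]\label{prop:reverse}
The reverse Wick rotation $\D$ of a pair $(\D_1,\D_2)$ is regular and defines an indefinite Kasparov module. The closures of its Wick rotations are $\D_1$ and $\D_2$.
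\end{prop}

\begin{proof}
By Corollary \ref{coro:reg}, $W$ is a core for both $\D_j$, the operator $\D$ is regular, and $\D^*$ is the closure of $(S-iT)|_W$. An element of $\Dom\D\cap\Dom\D^*$ lies in the domain of the adjoint of every linear combination of $(S\pm iT)|_W$, and so in $\Dom\D_1\cap\Dom\D_2$. Thus $\Dom\D\cap\Dom\D^*=W$, and $(\D_+,\D_-)=(\D_1,\D_2)$ on $W$. Conditions 1) and 2) follow, and 4) holds by the closed graph theorem. For 3), write $\pi(a)\circ\iota$ as the composite of the adjointable map $\D_1+i\colon W\to E$ and the compact operator $\pi(a)(\D_1+i)^{-1}$.
\end{proof}

\begin{thm}\label{thm:bij}
Wick rotation is a bijection from indefinite Kasparov modules onto pairs of Kasparov modules, and it respects unitary equivalence. For every indefinite module, $\D$ is regular, and $\Re\D$ and $\Im\D$ have regular self-adjoint closures. The modules of \cite{D18} correspond exactly to the first-order pairs, and those of \cite{DR16} to the restricted pairs.
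\end{thm}

\begin{proof}
The first two statements follow from Propositions \ref{prop:wick} and \ref{prop:reverse} and Corollary \ref{coro:reg}. The modules of \cite{D18} and \cite{DR16} are the reverse Wick rotations of the pairs defined there. Those pairs consist of two Kasparov modules with a common core for which $S$ and $T$ are regular, self-adjoint, and weakly (respectively almost) anti-commuting. The last statement therefore follows from Proposition \ref{prop:first}.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $\omega$ be a weight.
\begin{enumerate}
\item If \eqref{eq:osgood} holds, then any two unbounded Kasparov modules $(\A,E_B,\D_j)$ which have the same domain and form an $\omega$-bounded couple are the Wick rotations of a unique indefinite Kasparov module.
\item Suppose that \eqref{eq:osgood} holds. Let $\D$ be a closed, densely defined, odd operator with core $W=\Dom\D\cap\Dom\D^*$, satisfying 2) and 3) of Definition \ref{defn:indef}, such that $(\D_+,\D_-)$ is $\omega$-bounded. Then both $\D_\pm$ define unbounded Kasparov modules if and only if there is a mollifier, and in that case $(\A,E_B,\D)$ is an indefinite Kasparov module.
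\item If \eqref{eq:osgood} fails, then statement 1) fails for $A=B=\C$: there are two such Kasparov modules for which $\D_1-\D_2$ is not essentially self-adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
Statements 1) and 2) follow from Theorems \ref{thm:osgood} and \ref{thm:bij}. In 2), the local elliptic estimate is automatic, since $\D_\pm$ are closed on $W$. The example for 3) is constructed in Section \ref{sec:jacobi}.
\end{proof}

\subsection{Homotopy classes}

We fix $\A$ and one of three \emph{kinds} of modules and pairs: restricted, first-order, or general (as in Definitions \ref{defn:indef} and \ref{defn:pair}). A \emph{homotopy} is a module of that kind over $C([0,1],B)$. We write $\sim$ for the equivalence relation generated by unitary equivalence and by being the two end-points of a homotopy. The classes form a monoid $IKK(\A,B)$ under direct sum. Mollifiers pass to evaluations, so by Corollary \ref{coro:reg} Wick rotation commutes with evaluation. We may therefore work with pairs.

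Let $UKK(\A,B)$ be the corresponding monoid of ordinary unbounded Kasparov modules. If $\A$ is countably generated, the bounded transform is an isomorphism
\begin{equation}\label{eq:DM}
UKK(\A,B)\simeq KK(A,B).
\end{equation}
This is \cite[Theorem B]{DM20}, in the version for a fixed subalgebra which is also proved there.

Let $X$ be an unbounded Kasparov module on $E$. Let $L$ be an odd regular self-adjoint operator with compact resolvent on a countably generated graded Hilbert module $F$ over $\C$ or $C([0,1])$. Then $X\times L:=X\hot1+1\hot L$, defined on the intersection of the two domains, is an unbounded Kasparov module on $E\hot F$ \cite{BJ83}. The two summands anti-commute, so
\begin{equation}\label{eq:pyth}
|(X\times L)x|^2=|(X\hot1)x|^2+|(1\hot L)x|^2 .
\end{equation}

\begin{lem}\label{lem:null}
If $(\D_1,\D_2)$ is a pair, then $(\D_1\times L,\D_2\times L)$ is a pair of the same kind. If $F$ is a Hilbert space and $L$ is invertible, then this pair is homotopic to zero.
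\end{lem}

\begin{proof}
If $u_n$ is an even mollifier, then $u_n\hot(1+L^2/n)^{-1}$ is a mollifier for the product. The domain condition for a pair says that the operators $\D_l\pi(a)(\D_j+i)^{-1}$ are endomorphisms, and this is preserved by tensoring with $1$. In the first-order case the same applies to $\D_l(\D_j+i)^{-1}$ and $V(\D_1+i)^{-1}$, and in the restricted case to $V(S+i)^{-1}$. By \eqref{eq:pyth}, the new operator $V$ is $V\hot1$. The new operator $S$ is $S\hot1+1\hot L$, which dominates $S\hot1$ by the same identity. This proves the first claim. For the second, apply the first to the operator $L/t$ on $C_0((0,1],F)$, which has the compact inverse $tL^{-1}$.
\end{proof}

We use a variant of the harmonic oscillator, which appears as an indefinite module in \cite[\S4.2]{DR16}. Let $N$ and $b$ be the operators on $\ell^2(\N_0)$ with $Ne_k=ke_k$ and $be_k=\sqrt k\,e_{k-1}$. On the graded Hilbert space $\mH:=\ell^2(\N_0)\oplus\ell^2(\N_0)$ we define
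\[
P:=\mattwo0{b^*}b0,\qquad Q:=\mattwo0{\sqrt{N+1}}{\sqrt{N+1}}0,\qquad p_n:=\frac n{n+N}\mattwo1001 .
\]
The operators $P$ and $Q$ have the same domain and compact resolvents, and $Q^2-P^2$ is the projection onto the even part of $\mH$. Moreover $p_n\mH\subset\Dom Q$, $[Q,p_n]=0$ and $\|[P,p_n]\|\le1$. The operator $Q$ is invertible, while $P$ is the direct sum of an invertible operator and the zero operator on an even line. Hence Lemma \ref{lem:null} gives, for every pair,
\begin{equation}\label{eq:PQ}
(\D_1\times P,\D_2\times P)\sim(\D_1,\D_2),\qquad(\D_1\times Q,\D_2\times Q)\sim0 .
\end{equation}

The main step is to rotate one member of a pair while the other stays fixed. Let $(\D_1,\D_2)$ be a pair with an even mollifier $u_n$. On $\hat E:=E\hot\mH^{\oplus m}$ we keep the names $\D_j$, $S$, $V$ and $Q$ for the induced operators, and we put
\[
\hat W:=\Dom\D_1\cap\Dom\D_2\cap\Dom Q,\qquad(x|x)_{\hat W}:=|x|^2+|\D_1x|^2+|\D_2x|^2+2|Qx|^2 .
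\]

\begin{lem}\label{lem:rotate}
Let each of $Y$ and $Y'$ be a direct sum of $m$ operators chosen from $\D_j\times P$ and $\D_j\times Q$ $(j=1,2)$. Let $(U_t)_{t\in[0,1]}$ be a norm-continuous path of unitaries both of $\hat E$ and of $\hat W$, all even or all odd, which commute with $\pi(A)$, with $u_n\hot p_n$, and with $\D_1+\D_2$ on $\hat W$. Then $(Y,U_tY'U_t^*)$ is a homotopy of pairs of the same kind as $(\D_1,\D_2)$.
\end{lem}

\begin{proof}
We work on $C([0,1],\hat E)$, where the path is a single unitary $U$, and we write $\hat W$ also for $C([0,1],\hat W)$. Both $Y$ and $UY'U^*$ are Kasparov modules whose domains contain $\hat W$. The operators in $\pi(\A)$ map $\Dom Y$ and $\Dom Y'$ into $\hat W$. The operators $u_n\hot p_n$ have range in $\hat W$, and their commutators with $Y$ and $Y'$ are uniformly bounded. Since $U$ commutes with $\pi(\A)$ and $u_n\hot p_n$ and preserves $\hat W$, the same holds with $UY'U^*$ in place of $Y'$. So we have a pair.

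Suppose that $(\D_1,\D_2)$ is first-order. Then $\Dom Y=\Dom Y'=\hat W$, and \eqref{eq:pyth} gives
\[
(x|y)+2(Yx|Yy)=(x|y)_{\hat W}+(V_Yx|y),
\]
where $V_Y$ is a bounded perturbation of a direct sum $V_Y^0$ of copies of $\pm V$. The same holds for $Y'$. Since $U$ is unitary on $\hat W$, the form \eqref{eq:V} of the new pair is given by the operator
\[
\hat V:=\tfrac12(V_Y-UV_{Y'}U^*).
\]
Thus the new pair is first-order.

Suppose finally that $(\D_1,\D_2)$ is restricted. As $U$ commutes with $S$, we have $|\hat Vx|^2\le C(|x|^2+|Sx|^2)$. It remains to dominate $S$ by $\hat S:=\frac12(Y+UY'U^*)$. The operator $S$ anti-commutes with $1\hot P$ and $1\hot Q$, so \eqref{eq:V} and the restricted estimate give
\[
(Sx|Yx)+(Yx|Sx)=2|Sx|^2+\tfrac12(V_Y^0x|x)\ge|Sx|^2-C|x|^2 .
\]
The same lower bound holds for $Y'$, hence for $UY'U^*$, and hence for $\hat S$. Since $(Sx|\hat Sx)+(\hat Sx|Sx)\le\frac12|Sx|^2+2|\hat Sx|^2$, we conclude that $|Sx|^2\le4|\hat Sx|^2+C|x|^2$.
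\end{proof}

\begin{thm}\label{thm:KK}
For each of the three kinds, Wick rotation induces an isomorphism $IKK(\A,B)\simeq UKK(\A,B)\oplus UKK(\A,B)$. In particular, if $\A$ is countably generated, then $IKK(\A,B)$ is a group and
\[
IKK(\A,B)\longrightarrow KK(A,B)\oplus KK(A,B),\qquad[\D]\longmapsto\big([\D_+],[\D_-]\big),
\]
is an isomorphism.
\end{thm}

\begin{proof}
The map $\Phi[(\D_1,\D_2)]:=([\D_1],[\D_2])$ is a well-defined homomorphism. For an unbounded Kasparov module $X$, put
\[
\Psi_+(X):=(X\times P,X\times Q),\qquad\Psi_-(X):=(X\times Q,X\times P).
\]
In each case the two operators have the same domain and $V$ is bounded, by \eqref{eq:pyth}. So these are restricted pairs by Proposition \ref{prop:first}. The construction commutes with direct sums and with evaluation. Hence $\Psi([X],[X']):=[\Psi_+(X)\oplus\Psi_-(X')]$ is a well-defined homomorphism. Applying \eqref{eq:PQ} to the pair $(X,X)$ shows that $\Phi\circ\Psi$ is the identity.

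Now let $(\D_1,\D_2)$ be a pair. We apply Lemma \ref{lem:rotate} with $m=3$ and
\[
Y:=(\D_1\times P)\oplus(\D_1\times Q)\oplus(\D_2\times Q),\qquad Y':=(\D_2\times P)\oplus(\D_1\times Q)\oplus(\D_2\times Q).
\]
By \eqref{eq:PQ} we have $(Y,Y')\sim(\D_1,\D_2)$. Choose a path $U_t$ of scalar unitary $3\times3$ matrices from the identity to the cyclic permutation for which
\[
U_1Y'U_1^*=(\D_1\times Q)\oplus(\D_2\times Q)\oplus(\D_2\times P).
\]
Then
\[
(\D_1,\D_2)\sim(Y,U_1Y'U_1^*)=\Psi_+(\D_1)\oplus(\D_1\times Q,\D_2\times Q)\oplus\Psi_-(\D_2).
\]
The middle summand is homotopic to zero by \eqref{eq:PQ}. Thus $\Psi\circ\Phi$ is the identity. The last statement follows from \eqref{eq:DM}.
\end{proof}

\begin{remark}
Replacing $P$ and $Q$ by $\varepsilon P$ and $\varepsilon Q$ shows that every pair of $KK$-classes comes from a module in the sense of \cite{DR16} whose anti-commutator is bounded, with arbitrarily small norm. One cannot in general make it zero while keeping the representation unital. If $A=B=\C$ and $V=0$, then $\D_+$ and $\D_-$ have the same kernel, and hence the same index.
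\end{remark}

\subsection{Odd indefinite Kasparov modules}

Let $A$, $B$ and $E$ be trivially graded, and let $\D$ be a closed, densely defined operator on $E$. We call $(\A,E_B,\D)$ an \emph{odd} indefinite Kasparov module of a given kind if
\[
\D_1:=\mattwo0{\D^*}\D0\qquad\text{and}\qquad\D_2:=\mattwo0\D{\D^*}0
\]
form a pair of that kind. By \cite[Theorem 3.15]{DR16}, the restricted ones are the odd modules of \cite{DR16}. Up to unitary equivalence, an odd module is the same as a pair on a graded module together with a \emph{flip}: an odd self-adjoint unitary $\sigma$ which commutes with $\pi(A)$ and satisfies $\sigma\D_1\sigma=\D_2$.

\begin{thm}\label{thm:odd}
Let $\A$ be countably generated. For each kind, $\D\mapsto[\D_1]$ is an isomorphism from the homotopy classes of odd indefinite Kasparov modules onto the even group $KK(A,B)$.
\end{thm}

\begin{proof}
Using the grading operator $\gamma$ of the first factor, we write $X\times L=X\otimes1+\gamma\otimes L$. Let $\gamma_\mH$ be the grading of $\mH$, let $\sigma_\mH$ interchange the two summands of $\mH$, and put $U_1:=1\otimes\sigma_\mH$. For an unbounded Kasparov module $X$,
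\[
\Psi(X):=(X\times P,\;X\times\sigma_\mH P\sigma_\mH)
\]
is a pair with bounded $V$ and with flip $U_1$. This construction respects homotopies and direct sums. By \eqref{eq:PQ} and \eqref{eq:DM}, it gives a right inverse to $\D\mapsto[\D_1]$.

Let $(\D_1,\D_2)$ be a pair with flip $\sigma$. After averaging, we may assume that its even mollifier commutes with $\sigma$. The pair $(\D_1\times P,\D_2\times P)$ has the flip $U_0:=\sigma\otimes\gamma_\mH$. The same formula gives a flip for the null-homotopy in Lemma \ref{lem:null}, so the first relation in \eqref{eq:PQ} holds for odd modules. The operators $U_0$ and $U_1$ are anti-commuting self-adjoint unitaries, both on $\hat E$ and on $\hat W$. Hence Lemma \ref{lem:rotate} applies to
\[
U_t:=\cos(\pi t/2)\,U_0+\sin(\pi t/2)\,U_1,\qquad Y=Y'=\D_1\times P .
\]
It gives a homotopy with flip $U_t$ from $(\D_1\times P,\D_2\times P)$ to $\Psi(\D_1)$. So $\Psi$ is also a left inverse.
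\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Pseudo-Riemannian spin manifolds}

Let $(M,g)$ be an even-dimensional, time- and space-oriented pseudo-Riemannian spin manifold with spinor bundle $\bS$. Choose a spacelike reflection $r$, with associated Riemannian metric $g_r$ and Hilbert space $L^2(\bS)$, as in \cite[\S4.1]{DR16}. Let $\sD$ be the closure of the Dirac operator on $\Gamma_c^\infty(\bS)$. The following was proved in \cite[Proposition 4.5]{D18}, for the narrower definition used there, under the additional assumption of bounded geometry.

\begin{prop}
If $g_r$ is complete, then $(C_c^\infty(M),L^2(\bS),\sD)$ is an indefinite Kasparov module.
\end{prop}

\begin{proof}
On $\Gamma_c^\infty(\bS)$, the Wick rotations are symmetric first-order operators whose principal symbols are Clifford multiplications for $g_r$, and their closures $\D_1,\D_2$ define spectral triples \cite[\S4.1.2]{DR16}. Elliptic regularity gives the domain condition of Definition \ref{defn:pair}. It suffices to construct a mollifier with range in $\Gamma_c^\infty(\bS)$. Corollary \ref{coro:reg} then shows that $\Gamma_c^\infty(\bS)$ is dense in $\Dom\D_1\cap\Dom\D_2$ for the joint graph norm, so that $\sD$ is the reverse Wick rotation of a pair.

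By completeness there are $\chi_n\in C_c^\infty(M,[0,1])$ with $\chi_n\to1$ pointwise and $|d\chi_n|_{g_r}\le1$. Fix $n$, and write $\chi_n^2=\sum_l\phi_l^2$ as a finite sum, where each smooth real function $\phi_l$ is supported in a chart over which $\bS$ is trivial. In each chart, use a smooth even trivialisation to identify the $L^2$-sections unitarily with vector-valued $L^2$-functions for Lebesgue measure. Put $v_m:=\sum_l\phi_lJ_m\phi_l$, where $J_m$ is convolution with a standard symmetric mollifier at scale $1/m$.

The $v_m$ are self-adjoint contractions with smooth compactly supported kernels, and $v_m\to\chi_n^2$ strongly. By Friedrichs' lemma \cite{Fri44}, the compact operators $[\D_j,v_m]$ are bounded uniformly in $m$. They therefore converge in the weak operator topology to $C_j:=[\D_j,\chi_n^2]$, which has norm at most $2$.

The bound from Friedrichs' lemma depends on $n$. We remove this dependence by the convexity argument used for quasicentral approximate units \cite{Arv77}. Let $q_m$ be finite-rank projections increasing to $1$. The bounded sequence $([\D_j,v_m]-q_mC_jq_m)_{j=1,2}$ tends weakly to zero in the Banach space of pairs of compact operators. By Mazur's theorem, every tail of $(v_m)$ has a convex combination $u_n$ with $\|[\D_j,u_n]\|\le3$ for $j=1,2$. Choose the tail so that $\|(u_n-\chi_n^2)x\|\le1/n$ for the first $n$ vectors $x$ of a fixed dense sequence. Then $(u_n)$ is the required mollifier.
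\end{proof}

These modules need not be first-order. Take $M=\R^2$ with $g=-dt^2+f(t)^2dx^2$ and $f(t)=2+\sin(t^2)$. After conjugation by $f^{1/2}$ we have $\Re\sD=\gamma_1f^{-1}\partial_x$ and $\Im\sD=i\gamma_0\partial_t$, with constant anti-commuting unitary matrices $\gamma_0,\gamma_1$. Their anti-commutator $i\gamma_0\gamma_1(1/f)'\partial_x$ is unbounded as a map $H^1\to L^2$, so \eqref{eq:LM} fails.

\subsection{A Jacobi matrix}
\label{sec:jacobi}

We now prove part 3) of Theorem \ref{thm:sharp}. Let $\omega$ be a weight. On $\ell^2(\N_0)$, let $\Lambda e_k=2^ke_k$, and define on $\Dom\Lambda$ the symmetric operator
\[
(Jx)_k:=\sqrt{\omega_k}\,\big(\sqrt{\omega_{k+1}}\,x_{k+1}+\sqrt{\omega_{k-1}}\,x_{k-1}\big),
\]
where the last term is omitted for $k=0$. Since $\omega_k\le\omega_{k+1}\le\sqrt2\,\omega_k$, we have $\|Jx\|\le C\|\Lambda^{1/2}x\|$. By the Kato--Rellich theorem, the operators
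\[
\D_1:=\mattwo0{\Lambda+J}{\Lambda+J}0,\qquad\D_2:=\mattwo0\Lambda\Lambda0
\]
are self-adjoint on the same domain. They have compact resolvents, so they are Kasparov modules for $A=B=\C$. The couple is $\omega$-bounded, because
\[
\big|\,\|(\Lambda+J)x\|^2-\|\Lambda x\|^2\big|\le2|\la\Lambda x,Jx\ra|+\|Jx\|^2\le C\sum_k2^k\omega_k|x_k|^2 .
\]
If \eqref{eq:osgood} fails, then $\xi_k:=i^k\omega_k^{-1/2}$ defines a vector $\xi\in\ell^2(\N_0)$. The finitely supported sequences form a core for $J$, and the formula for $J$ gives $J^*\xi=i\sqrt{\omega_0}\,e_0$. Hence $\la\xi,J^*\xi\ra=i$. So $J$ is not essentially self-adjoint, and neither is $\D_1-\D_2$. By Theorem \ref{thm:bij}, the two modules do not come from an indefinite Kasparov module. This also shows that, beyond the range \eqref{eq:osgood}, the self-adjointness of $\D_1$ and $\D_2$ alone does not force a mollifier to exist.

If instead $\omega$ is unbounded and satisfies \eqref{eq:osgood}, we obtain a pair to which Theorem \ref{thm:sharp} applies but which is not first-order, since $V(e_k,e_{k+1})=3\cdot2^k\sqrt{\omega_k\omega_{k+1}}$.

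\subsection{The derivative on an interval}

The last example shows that no bound on the form $V$ can replace the mollifier. Let $p:=-i\,d/dx$ on $H_0^1(0,1)\subset L^2(0,1)$, and let $|p|:=(p^*p)^{1/2}$, which has the same domain. On $W:=H_0^1(0,1)^{\oplus2}$ consider
\[
\D_1:=\mattwo0{|p|}{|p|}0,\qquad\D_2:=\mattwo0pp0 .
\]
Then $\D_1$ is self-adjoint with compact resolvent, and $\|\D_1x\|=\|\D_2x\|$, so $V=0$. By W\"ust's theorem (Remark \ref{rem:wust}), the operators
\[
\D_1\pm\D_2\qquad\text{and}\qquad\mattwo0{\D_1+i\D_2}{\D_1-i\D_2}0
\]
are essentially self-adjoint. Let $\D$ be the reverse Wick rotation, which is the closure of $\frac{1+i}2(\D_1-i\D_2)$. Then $W$ is a core for $\D$ and $\D^*$, and $\Re\D$ and $\Im\D$ are essentially self-adjoint on $W$. Moreover $\Dom\D\cap\Dom\D^*\subset\Dom\D_1^*=W$.

Thus, for $A=B=\C$, the operator $\D$ satisfies every axiom of \cite[Definition 3.1]{DR16} except almost anti-commutation, and it satisfies 2)--4) of Definition \ref{defn:indef}. Nevertheless its Wick rotation $\D_-=\D_2$ is closed and not self-adjoint. Its two odd self-adjoint extensions
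\[
\mattwo0{p^*}p0\qquad\text{and}\qquad\mattwo0p{p^*}0
\]
are Kasparov modules of index $-1$ and $+1$, so even the $KK$-class depends on the choice of extension.

\end{document}
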